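# Holes through two vertices without three-in-a-tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévêque, Lin, Maffray and Trotignon determined, for every connected graph $H$, the complexity of finding a hole through two given vertices of an $H$-free graph. They also proved that the problem is NP-complete at maximum degree three. We give short, self-contained proofs of both theorems. A half-page lemma replaces the three-in-a-tree theorem, with no loss in the running time. A single substitution rule replaces the two hardness constructions. The only external result we use is the NP-completeness of 3-SAT.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle on at least four vertices. A *subdivided claw* is a tree with exactly three leaves. The tree $I_l$ consists of a path of length $l\ge1$ with two leaves added at each end. A graph is *subcubic* if its maximum degree is at most three.

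An instance of $\Gamma^d_{\mathcal S}$ is an $n$-vertex graph $G$ of maximum degree at most $d$ with no induced subgraph in $\mathcal S$, together with two non-adjacent vertices $x,y$ of degree two. The question is whether some hole contains $x$ and $y$. We omit $d$ when the degree is unrestricted, and $\mathcal S$ when it is empty.

We prove the two main results of Lévêque, Lin, Maffray and Trotignon [10].

**Theorem A** ([10, Theorems 2.1 and 2.4]). *Let $H$ be a connected graph on $h$ vertices. If $H$ is a path or a subdivided claw, then $\Gamma_{\{H\}}$ can be solved in time $O(n^h)$. Otherwise $H$ contains an induced $K_{1,4}$, $I_l$ or cycle, and $\Gamma_{\{H\}}$ is NP-complete.*

**Theorem B** ([10, Theorem 2.7]). *The problem $\Gamma^d$ is polynomial for $d=2$ and NP-complete for $d\ge3$. Moreover, $\Gamma^3_{\mathcal S}$ is NP-complete for every finite set $\mathcal S$ of cycles with $C_6\notin\mathcal S$.*

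### Previous proofs

The algorithm in [10] calls the three-in-a-tree algorithm of Chudnovsky and Seymour [5], which rests on a long structure theorem. Other methods handle the claw [4, 7] and the claw with one edge subdivided once [13]. To my knowledge, no proof for all subdivided claws has avoided three-in-a-tree.

Bienstock [3] proved that $\Gamma$ is NP-complete. The hardness statements in [10] come from two separate reductions. One is a seven-parameter version of Bienstock's construction. The other is subcubic and has literal, clause and variable gadgets. Lozin et al. [11] reuse these gadgets. Martin et al. [13] enlarge them to exclude $C_6$ and $I_l$, checking part of this by computer. Shorter reductions exist for other graph classes [1, 9, 12], but they are not subcubic and do not cover all cases of Theorem A.

### What is new

The theorems are those of [10]. The proofs are simpler in two ways.

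1. **No three-in-a-tree.** After guessing a few vertices, the algorithm just repeats one step: delete a vertex whose closed neighbourhood separates the terminals. Lemma 1 shows that this suffices.
2. **One reduction.** We start from a problem about ordinary disjoint paths and replace every vertex by the same small graph, called a box. Correctness follows from one property of the box. Two choices of box give all hardness statements in both theorems.

Several ingredients are borrowed. Guessing short paths around $x$ and $y$ comes from [10]. Running the two halves of the hole in parallel is Bienstock's idea. Our first box, a hexagon, occurs inside the literal gadget of [10]. Our second box uses the device from [10, 13] of replacing adjacent vertices by completely joined edges. Lemma 1 maximises a connected set that avoids a path, as in the classical arguments on non-separating paths; for an approximate Menger theorem in a similar spirit, see [2].

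On the way to Theorem A, [10] also proves hardness for graphs of large girth and maximum degree five. We neither need nor reprove that auxiliary statement.

### Terminology

We identify a path with its vertex set when convenient. Two vertex sets *touch* if they intersect or some edge joins them. The set $N(D)$ consists of the vertices outside $D$ with a neighbour in $D$. An *$A$–$B$ path* has one end in $A$ and the other in $B$; it may be a single vertex.

## 2. Two paths, a separator, or a tree

**Lemma 1.** *Let $a_1,a_2$ be distinct vertices of a graph, let $A=\{a_1,a_2\}$, and let $B$ be any set of vertices. At least one of the following holds:*

- (a) *there are two $A$–$B$ paths that do not touch;*
- (b) *some vertex touches every $A$–$B$ path;*
- (c) *some induced tree contains $A$ and meets $B$.*

*Proof.* Suppose that all three fail. Since (b) fails for $a_2$, some $a_1$–$B$ path does not touch $a_2$. Choose an induced $a_1$–$B$ path $P$ and a connected set $D\ni a_2$ not touching $P$, with $|D|$ maximum over all such pairs.

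Since (a) fails, $D$ is disjoint from $B$. Since (b) fails for $a_1$, there is an $a_2$–$B$ path, so $N(D)\neq\emptyset$. The vertices of $N(D)$ lie outside $P$, and by maximality each has a neighbour on $P$.

Order $P$ starting from $a_1$. Choose $w\in N(D)$ whose first neighbour $u$ on $P$ is as late as possible. Let $S$ be the possibly empty part of $P$ strictly before $u$, and put
$$D'=D\cup\{w\},\qquad U=S\cup\{u\}\cup D'.$$
The sets $S$ and $D'$ do not touch. Let $R$ follow $P$ from $a_1$ to $u$, step to $w$, and then follow a shortest path within $D'$ to $a_2$. This path is induced, so it avoids $B$ because (c) fails. Hence $U=R\cup D$ contains $A$ and avoids $B$.

Since (b) fails for $u$, some induced $A$–$B$ path does not touch $u$. Follow it from its end in $B$ to the first vertex $q$ with a neighbour in $U$, and call this subpath $Q$. Then $Q$ is disjoint from $U$, only its end $q$ has neighbours in $U$, and $q$ is not adjacent to $u$. There are three cases.

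- *$q$ has no neighbour in $D'$.* Then $q$ has a neighbour in $S$. So $S\cup Q$ contains an induced $a_1$–$B$ path that does not touch $D'$, contrary to the maximality of $D$.
- *$q$ has no neighbour in $S$.* Then $q\notin N(D)$, since otherwise its first neighbour on $P$ would be later than $u$. So $w$ is its only neighbour in $U$, and $R\cup Q$ induces a tree as in (c).
- *$q$ has neighbours in both $S$ and $D'$.* Take shortest paths from $q$ to $a_1$ within $S\cup\{q\}$ and from $q$ to $a_2$ within $D'\cup\{q\}$. Together with $Q$, they form an induced tree as in (c).

Each case is a contradiction. ∎

## 3. The algorithm

**Proposition 2.** *If $H$ is a path or a subdivided claw on $h$ vertices, then $\Gamma_{\{H\}}$ can be solved in time $O(n^h)$.*

*Proof.* First search all holes on at most $h$ vertices by brute force. If $H$ is a path, then $G$ has no other holes. So let $H$ be a subdivided claw with legs of lengths $\ell_1,\ell_2,\ell_3\ge1$, where $h=\ell_1+\ell_2+\ell_3+1$.

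A *frame* is a pair of induced paths $a_1Xa_2$ and $b_1Yb_2$ whose interiors $X$ and $Y$ do not touch and satisfy
$$x\in X,\qquad y\in Y,\qquad |X|=\ell_1+\ell_2-1,\qquad |Y|=\ell_3 .$$
The two paths may share ends.

Every hole $C$ through $x,y$ with more than $h$ vertices contains a frame. Indeed, delete one interior vertex from each $x$–$y$ arc of $C$. The piece containing $x$ can be given any size from $1$ to $|C|-3$. Give it size $\ell_1+\ell_2-1$ and call it $X$. The other piece is then large enough to contain $Y$.

It remains to test, for each frame, whether some hole contains it. Put $A=\{a_1,a_2\}$ and $B=\{b_1,b_2\}$. Obtain $G'$ from $G$ by deleting $X$, $Y$, $N(X)\setminus A$ and $N(Y)\setminus B$. Call two non-touching $A$–$B$ paths in $G'$ a *solution*. Removing $X\cup Y$ from a hole containing the frame leaves a solution. Conversely, the paths of a solution can be taken induced, and then they form a hole with $X$ and $Y$.

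**Claim.** *If an induced tree of $G'$ contains $A$ and meets $B$, then there is a solution.*

Let $R$ be the $a_1$–$a_2$ path of the tree. If $R$ contains both $b_1$ and $b_2$, follow it from each end to the first vertex of $B$. These two subpaths form a solution, since $b_1$ and $b_2$ are non-adjacent.

Otherwise, add to $R$ a shortest, possibly trivial, path of the tree from $R$ to $B$. The result contains exactly one vertex of $B$. Now add $X$ and $Y$. We obtain an induced subgraph of $G$ consisting of the hole $R\cup X$ and a pendant path with at least $\ell_3$ further vertices. The hole has at least $\ell_1+\ell_2+2$ vertices, since $a_1$ and $a_2$ are non-adjacent. So this subgraph contains an induced $H$, a contradiction. This proves the claim.

The test is as follows.

> Start with $G'$. While some vertex touches every $A$–$B$ path of the current graph, delete that vertex. Accept if the final graph $G''$ is non-empty.

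A vertex on one path of a solution does not touch the other path. So every solution survives all deletions, and the test accepts if there is one.

Conversely, suppose that $G''$ is non-empty. It has an $A$–$B$ path, since otherwise any vertex could be deleted. So it contains some $a_i$. It also has an $A$–$B$ path not touching $a_i$, so it contains all of $A$. Apply Lemma 1 to $G''$, $A$ and $B\cap V(G'')$. Outcome (b) is excluded, outcome (a) is a solution, and outcome (c) gives a solution by the claim.

Whether a vertex can be deleted is decided by one graph search after removing its closed neighbourhood. The test therefore uses $O(n^2)$ searches and takes time $O(n^4)$. The two paths of a frame have $h+2$ positions in total, and six of them are occupied by $x$, $y$ and their neighbours. Hence there are $O(n^{h-4})$ candidate frames, and the total time is $O(n^h)$. ∎

## 4. The reduction

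### 4.1 A problem about ordinary paths

An instance of **Thick Linkage** is a subcubic graph $F$ in which each edge is *thick* or *thin*, together with four distinct *terminals* $s,t,s',t'$ of degree at most two. The question is whether there are vertex-disjoint paths $P$ from $s$ to $t$ and $Q$ from $s'$ to $t'$ such that $P$ uses only thick edges. The path $Q$ may use any edges.

Restricting one of two disjoint paths is a known source of hardness; see [6]. The proof below starts from the standard encoding of satisfiability by forbidden pairs [8].

**Lemma 3.** *Thick Linkage is NP-hard.*

*Proof.* Consider a 3-SAT formula with $m$ clauses. We may assume that some variable occurs with both signs. Take disjoint six-vertex paths $T_0,\dots,T_m$. For each literal of clause $j$, add a *literal path* from $T_{j-1}$ to $T_j$. The literal paths are pairwise disjoint and their interior vertices are new. Call this graph $F_0$. Let $s'$ be an end of $T_0$ and $t'$ an end of $T_m$.

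For every two literal paths with complementary literals, select one edge in the interior of each. Denote these pairs by $\{e_i,f_i\}$ for $1\le i\le r$. Make the literal paths long enough that no two selected edges share an end; length $O(m)$ suffices.

An $s'$–$t'$ path in $F_0$ traverses a literal path of every clause, and every choice of one literal per clause gives such a path. So the formula is satisfiable if and only if some $s'$–$t'$ path in $F_0$ avoids at least one edge of each pair $\{e_i,f_i\}$.

For each $i$, add new vertices $s_i$ and $t_i$. Join $s_i$ to one end of $e_i$ and one end of $f_i$, and join $t_i$ to the other two ends. Add the edges $t_is_{i+1}$ for $i<r$. The new edges and the selected edges are thick, and all others are thin. With $s=s_1$ and $t=t_r$, this is an instance of Thick Linkage.

The thick edges form a chain of six-cycles. A thick $s$–$t$ path contains all the vertices $s_i,t_i$ and exactly one edge from each pair, chosen freely. The $s'$–$t'$ paths disjoint from it are exactly the $s'$–$t'$ paths of $F_0$ that avoid the chosen edges, because the ends of these edges have degree two in $F_0$. So the instance is positive if and only if the formula is satisfiable. ∎

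### 4.2 Replacing vertices by boxes

Let $J$ be a connected graph with six distinguished vertices, called *ports*, grouped into three *pairs* $\{1,1'\}$, $\{2,2'\}$, $\{3,3'\}$. A *passage* is a path in $J$ between two distinct ports. We call $J$ a *box* if there are induced passages $L_{ij}$ from $i$ to $j'$, for all distinct $i,j\in\{1,2,3\}$, such that:

> (★) Two passages fail to touch if and only if they are $L_{ij}$ and $L_{ji}$ for some $i\neq j$.

In particular, a box has no three pairwise non-touching passages.

The example to keep in mind is the **hexagon** with vertices $1,2',3,1',2,3'$ in cyclic order, where $L_{ij}$ is the edge $ij'$. Here (★) says that two non-trivial paths of a six-cycle fail to touch exactly when they are opposite edges.

Fix a box $J$ and an integer $k\ge6$. A *wire* is a path of length $k+1$ between two ports, with new interior vertices. From an instance $F$ of Thick Linkage, build $(G,x,y)$ as follows.

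1. Take a copy $J_v$ of $J$ for each vertex $v$ of $F$. Assign distinct pairs of $J_v$ to the edges at $v$. If $v$ is a terminal, designate one unassigned pair as *spare*.
2. For each edge of $F$, join its two assigned pairs by two disjoint wires if the edge is thick, and by one wire if it is thin.
3. Join the two spare ports of $J_s$ by a wire, and let $x$ be an interior vertex of it.
4. Join one spare port of $J_t$ to a spare port of $J_{s'}$ by a wire. Join the other to a spare port of $J_{t'}$ by a wire, and let $y$ be an interior vertex of this last wire.

Each port is an end of at most one wire. The vertices $x,y$ are non-adjacent and have degree two.

**Lemma 4.** *$G$ has a hole through $x$ and $y$ if and only if $F$ is a positive instance.*

*Proof.* Suppose that $P$ and $Q$ exist. Take the three wires of steps 3 and 4, both wires of each edge of $P$, and one wire of each edge of $Q$. In each box along $P$, these wires end at two pairs $\{i,i'\}$ and $\{j,j'\}$; add $L_{ij}$ and $L_{ji}$. In each box along $Q$, they end at two ports; add a shortest passage between them.

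We obtain two paths that run from $x$ along $P$ and are then joined up along $Q$. They form one cycle through $x$ and $y$. A chord would have to lie inside a box, and there is none by the choice of passages.

Conversely, let $Z$ be a hole through $x$ and $y$. Deleting the interiors of the wires cuts $Z$ into pairwise non-touching passages of boxes. Follow the two $x$–$y$ arcs of $Z$ from $x$. They first enter $J_s$ through its spare pair.

Whenever the arcs enter a box through a pair $\{i,i'\}$, they traverse two different passages, since they meet again only at $y$. By (★), they leave through another pair $\{j,j'\}$, and $Z$ has no further passage in this box. Both $j$ and $j'$ are ends of wires, and they are not the pair at which the arcs started. So this pair is either the spare pair of $J_t$ or the pair of a thick edge. In the latter case the arcs again enter the next box through a pair.

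No box can be visited twice. The arcs therefore follow a thick $s$–$t$ path $P$, and then leave $J_t$ towards $J_{s'}$ and $J_{t'}$. The rest of $Z$ joins $J_{s'}$ to $J_{t'}$ and avoids every box along $P$. The boxes it visits trace an $s'$–$t'$ walk in $F-V(P)$, which contains the required path $Q$. ∎

### 4.3 Two boxes

**Proposition 5.** *For every fixed $k\ge6$, the problem $\Gamma$ is NP-complete on each of the following classes:*

- (i) *subcubic graphs in which every cycle of length at most $k$ has length six;*
- (ii) *graphs with no induced $C_l$ for $5\le l\le k$ and no induced $I_l$ for $1\le l\le k$.*

*Proof.* Membership in NP is clear, and the construction above takes polynomial time. By Lemmas 3 and 4, it suffices to find a box for which $G$ lies in the class. Wires have length $k+1$. So every cycle of length at most $k$ lies in a single box, as does every path of length at most $k$ with both ends in boxes.

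For (i), use the hexagon.

For (ii), subdivide each edge $ij'$ of the hexagon twice, and call the resulting path $L_{ij}$. Call the twelve new vertices *inner*. Make two inner vertices adjacent unless they lie on opposite paths $L_{ij}$ and $L_{ji}$. Each $L_{ij}$ remains induced and does not touch $L_{ji}$.

To verify (★), take two non-touching passages. Each has an inner vertex, since no two ports are adjacent. By the adjacency rule, the inner vertices of one all lie on some $L_{ij}$, and those of the other all lie on $L_{ji}$. The passages are then $L_{ij}$ and $L_{ji}$. So this graph is a box. It has three further properties.

- The two neighbours of a port within the box are adjacent.
- Every inner vertex is adjacent to exactly one port.
- There is no induced path on four inner vertices. Indeed, that path is self-complementary, and the complement of the graph on the inner vertices is three disjoint four-cycles.

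An induced $C_l$ in $G$ with $5\le l\le k$ would lie in one box. It would avoid the ports by the first property, contradicting the third.

Suppose that $G$ has an induced $I_l$ with $l\le k$. Its two branch vertices each have three pairwise non-adjacent neighbours, so both are inner. The path between them lies in one box, and avoids the ports by the first property. By the second property, each branch vertex has an inner leaf. This gives an induced path on $l+3\ge4$ inner vertices, contradicting the third. ∎

## 5. Proofs of the theorems

*Proof of Theorem A.* Proposition 2 covers paths and subdivided claws. Any other connected graph $H$ has a cycle, or is a tree with a vertex of degree at least four, or is a tree with two vertices of degree three. Accordingly, it contains an induced $C_l$, $K_{1,4}$ or $I_l$.

Take $k=\max(h,6)$ in Proposition 5. If $H$ contains an induced $K_{1,4}$, or an induced $C_l$ with $l\neq6$, then class (i) is $H$-free. If $H$ contains an induced $C_6$ or $I_l$, then class (ii) is $H$-free. In both cases $\Gamma_{\{H\}}$ is NP-complete. ∎

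*Proof of Theorem B.* For $d=2$, check whether the component of $x$ is a cycle containing $y$. The other assertions follow from Proposition 5(i), with $k\ge6$ at least the length of every cycle in $\mathcal S$. ∎
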